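\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\D}{{\sf D}}
\newcommand{\E}{{\sf E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Newton}{{\sf Newton}}
\newcommand{\supp}{{\sf supp}}
\newcommand{\hp}{\widehat{\pi}}

\begin{document}
\pagestyle{plain}
\title{An elementary proof of the Schubitope theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
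The exponent vectors of a Schubert or key polynomial are the lattice points of a \emph{Schubitope}, and this Schubitope is its Newton polytope. This was proposed by Monical--Tokcan--Yong and proved by Fink--M\'esz\'aros--St.~Dizier, using flagged Weyl modules and matroid polytopes. We give a short proof directly from the divided difference recursions. It needs no representation theory, algebraic geometry, matroid theory or combinatorial formula for the polynomials.
\end{abstract}

\maketitle

\section{Introduction}

The {\bf support} $\supp(f)\subset\Z^n$ of a polynomial $f$ in $x_1,\ldots,x_n$ consists of those $\alpha$ for which the coefficient $[x^\alpha]f$ is nonzero. Its convex hull is the {\bf Newton polytope} $\Newton(f)$. The following notion is due to C.~Monical--N.~Tokcan--A.~Yong \cite{MTY}.

\begin{Definition}
When $\supp(f)=\Newton(f)\cap\Z^n$, one says that $f$ is {\bf SNP} (for ``saturated Newton polytope'').
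\end{Definition}

\begin{Example}
\label{exa:cancel}
$g=x_1^2+x_1x_2+2x_2^2$ is SNP. The Demazure operator $\pi_1$ sends it to $x_1^2+x_2^2$, which is not; cf.~\cite[Example~5.3]{MTY}. Any inductive proof of SNP must rule out such cancellation.\qed
\end{Example}

The central object of \cite{MTY} is a polytope attached to a {\bf diagram} $\D$, that is, a finite set of boxes in a grid whose rows are numbered by $[n]=\{1,\ldots,n\}$ from the top. Let $S\subseteq[n]$, and let $C\subseteq[n]$ be the set of rows in which column $c$ has a box. For $r=1,\ldots,n$ in turn, write
\begin{itemize}
\item ``$($'' if $r\in S\setminus C$,
\item ``$)$'' if $r\in C\setminus S$,
\item ``$\star$'' if $r\in C\cap S$.
\end{itemize}
Let $\theta^c_\D(S)$ be the number of stars plus the number of matched pairs of parentheses. Put $\theta_\D=\sum_c\theta_\D^c$ and $\alpha(S)=\sum_{j\in S}\alpha_j$. The {\bf Schubitope} is
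\[\cS_\D=\{\alpha\in\R_{\geq0}^n:\ \alpha([n])=\#\D,\ \ \alpha(S)\leq\theta_\D(S)\text{ for all }S\subseteq[n]\}.\]
We identify diagrams that differ only by empty columns or by the order of the columns.

The {\bf Rothe diagram} of $w\in S_n$ is $\D_w=\{(r,c):w(r)>c,\ w^{-1}(c)>r\}$. The {\bf skyline diagram} of $\gamma\in\Z_{\geq0}^n$ is $\D_\gamma=\{(r,c):1\leq c\leq\gamma_r\}$. They govern the Schubert polynomial $\Sch_w$ and the key polynomial $\kappa_\gamma$:

\begin{Theorem}
\label{thm:main}
Every $\Sch_w$ and every $\kappa_\gamma$ is SNP. Moreover,
\[\Newton(\Sch_w)=\cS_{\D_w}\quad\text{and}\quad\Newton(\kappa_\gamma)=\cS_{\D_\gamma}.\]
\end{Theorem}

This is the principal assertion of \cite{MTY}. There the containment $\Newton(\Sch_w)\subseteq\cS_{\D_w}$, the Schur case and the stable limit of SNP are proved, and the full statement is posed as Conjectures~3.9, 3.10, 5.1 and~5.13. It was settled by A.~Fink--K.~M\'esz\'aros--A.~St.~Dizier \cite{FMS}. Theirs is the simplest earlier proof we know. It rests on three substantial theorems:
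\begin{itemize}
\item $\Sch_w$ is the dual character of a flagged Weyl module (W.~Kra\'skiewicz--P.~Pragacz \cite{KP});
\item so is $\kappa_\gamma$ (the character formula of M.~Demazure \cite{Demazure});
\item a lattice point of a Minkowski sum of matroid polytopes is a sum of lattice points of the summands (J.~Edmonds \cite{Edmonds}; see \cite[Corollary~46.2c]{Schrijver}).
\end{itemize}
M.~Besson--S.~Jeralds--J.~Kiers \cite{BJK} reproved the key case using Demazure modules and geometric invariant theory. Other proofs of SNP, and extensions to double Schubert and Grothendieck polynomials, use algebraic geometry \cite{HMMS,CCMM,NW,CidRuiz}. Each of these papers also proves results beyond Theorem~\ref{thm:main}, which we do not address.

Our proof assumes only the braid relations, which are needed anyway to define $\Sch_w$ and $\kappa_\gamma$, and basic facts about reduced words. We apply one Demazure operator $\pi_i$ at a time and look along lines parallel to $e_i-e_{i+1}$. Cancellation is controlled by the coefficientwise inequality $\pi_ig\geq g$, which is what fails in Example~\ref{exa:cancel}.

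Several ingredients have precedents. The recursion is a form of P.~Magyar's \emph{orthodontia} \cite{Magyar}; see also V.~Reiner--M.~Shimozono \cite{RS2}. Sliding a point to the end of a root string is used for Demazure polytopes in \cite[Section~4]{BJK}. M.~Sanchez \cite{Sanchez}, building on \cite{FMS}, describes how Demazure operators change Schubitopes. What we add is the observation that $\pi_ig\geq g$ carries saturation through each step of the recursion, together with short direct proofs of everything the step requires.

\subsection*{Organization}
Section~\ref{sec:demazure} proves the inequality $\pi_ig\geq g$. Section~\ref{sec:schubitope} compares the Schubitopes of two diagrams related by a row exchange. Section~\ref{sec:schubert} combines these to prove Theorem~\ref{thm:main}. Section~\ref{sec:consequences}, which is not part of the proof, recovers other results of \cite{MTY}.

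\section{Demazure operators}
\label{sec:demazure}

\subsection{Preliminaries}
The transposition $s_i$ exchanges $i$ and $i+1$. It acts on variables, on coordinates of $\R^n$ and on rows of diagrams. Put
\[\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad \pi_if=\partial_i(x_if),\qquad \omega_k=x_1x_2\cdots x_k\quad(\omega_0=1).\]
The {\bf Schubert polynomials} are determined by $\Sch_{n\cdots21}=\omega_1\omega_2\cdots\omega_{n-1}$ and by $\Sch_w=\partial_i\Sch_{ws_i}$ when $w(i)<w(i+1)$. The {\bf key polynomials} are determined by $\kappa_\gamma=x^\gamma$ when $\gamma$ is a partition and by $\kappa_\gamma=\pi_i\kappa_{s_i\gamma}$ when $\gamma_i<\gamma_{i+1}$.

Summing a geometric series gives
\begin{equation}
\label{eqn:string}
\pi_ix^\nu=\begin{cases}
\phantom{-}\sum_{\alpha\in[\nu,\,s_i\nu]}x^\alpha&\text{if }\nu_i\geq\nu_{i+1},\\[3pt]
-\sum_{\alpha\in(\nu,\,s_i\nu)}x^\alpha&\text{if }\nu_i<\nu_{i+1},
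\end{cases}
\end{equation}
where $\alpha$ runs over the lattice points of the closed, respectively open, segment.

The image of $\pi_i$ is $s_i$-invariant, $\pi_i$ commutes with multiplication by $s_i$-invariant polynomials, and $\pi_i1=1$. Hence $\pi_i^2=\pi_i$. Let $\hp_i=\pi_i-1=x_{i+1}\partial_i$. Then, as operators,
\begin{equation}
\label{eqn:relations}
\pi_i\hp_i=\hp_i\pi_i=0\qquad\text{and}\qquad \hp_i\,x_i=x_{i+1}\,\pi_i.
\end{equation}
The $\pi_i$ satisfy the braid relations. So do the $\hp_i$, because
\[\hp_i\hp_j\hp_i=\pi_i\pi_j\pi_i-\pi_i\pi_j-\pi_j\pi_i+\pi_i+\pi_j-1.\]
Thus for $v\in S_n$ we may define $\hp_v$ as the product of the $\hp_i$ along any reduced word of $v$.

\subsection{Positivity}
Write $f\geq g$ if $f-g$ has nonnegative coefficients.

\begin{Proposition}
\label{prop:positive}
Suppose $g$ is obtained from $1$ by applying operators $\pi_j$ and multiplying by monomials $\omega_k$, in any order. Then $\pi_ig\geq g\geq0$ for all $i$.
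\end{Proposition}
\begin{proof}
Let $\cH$ be the set of nonnegative linear combinations of the $\hp_v$. By (\ref{eqn:relations}), $\pi_i\hp_v$ is $0$ if $s_iv$ is shorter than $v$. Otherwise it is $\hp_v+\hp_{s_iv}$. So $\pi_i\cH\subseteq\cH$, and likewise $\cH\pi_i\subseteq\cH$.

We show that $Hg\geq0$ for all $H\in\cH$; the cases $H=1$ and $H=\hp_i$ give the proposition. This property holds for $g=1$, as $\hp_i1=0$. It passes from $g$ to $\pi_jg$, as $\cH\pi_j\subseteq\cH$. To pass from $g$ to $\omega_kg$, it suffices to write each $\hp_v\,\omega_k$ as a monomial times an element of $\cH$.

Read a word for $v$, from right to left, as a sequence of adjacent swaps applied to the list $1,\ldots,n$. It is reduced when no pair of entries is swapped twice. Color the first $k$ entries red and the others blue. We can first put each color in its final relative order, and then merge the colors, each swap moving a red entry rightward past a blue one. This gives a reduced factorization $v=s_{i_m}\cdots s_{i_1}u$, where $u$ does not involve $s_k$ and $s_{i_1},\ldots,s_{i_m}$ are the merging swaps.

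Now $\hp_u$ commutes with $\omega_k$, which is the product of the variables at the red positions. Just before a merging swap $s_i$, the product at the red positions is $x_iM$, with $M$ free of $x_i$ and $x_{i+1}$. Just after, it is $x_{i+1}M$. By (\ref{eqn:relations}), $\hp_i\,x_iM=x_{i+1}M\,\pi_i$. Therefore
\begin{equation}
\label{eqn:commute}
\hp_v\,\omega_k=x_{v(1)}\cdots x_{v(k)}\;\pi_{i_m}\cdots\pi_{i_1}\hp_u,
\end{equation}
and $\pi_{i_m}\cdots\pi_{i_1}\hp_u\in\cH$.
\end{proof}

\begin{Remark}
Proposition~\ref{prop:positive} also follows from known, harder results: $g$ is a sum of key polynomials \cite{LLM}, and Demazure atoms have nonnegative coefficients \cite{LS,Mason}. Identity (\ref{eqn:commute}) is an easy instance of the commutation rules behind the $K$-theoretic Chevalley formula; cf.~H.~Pittie--A.~Ram \cite{PR}.\qed
\end{Remark}

\section{The Schubitope}
\label{sec:schubitope}

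Say that row $i$ of $\D$ {\bf contains} row $i+1$ if every column with a box in row $i+1$ has a box in row $i$.

\begin{Proposition}
\label{prop:polytope}
Let $\D$ be a diagram.
\begin{itemize}
\item[(I)] Adding a column with boxes in rows $1,\ldots,k$ translates $\cS_\D$ by $e_1+\cdots+e_k$.
\end{itemize}
Suppose row $i$ of $\D$ contains row $i+1$, and let $\E=s_i\D$.
\begin{itemize}
\item[(II)] $\cS_\D\subseteq\cS_\E=s_i\cS_\E$.
\item[(III)] If $\alpha\in\cS_\E$, then $\alpha+t(e_i-e_{i+1})\in\cS_\D$ for some $t\geq0$. If $\alpha\in\Z^n$, one can take $t\in\Z$.
\end{itemize}
\end{Proposition}

We need a formula for $\theta^c_\D$. It is the rank function of a Schubert matroid (cf.~\cite{FMS}), but it is quicker to argue directly.

\begin{Lemma}
\label{lemma:min}
If column $c$ has its boxes in the rows $C$, then
\begin{equation}
\label{eqn:min}
\theta_\D^c(S)=\min_{0\leq r\leq n}h_r(S),\quad\text{where }\ h_r(S)=\#(S\cap[r])+\#(C\setminus[r]).
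\end{equation}
Consequently $\theta_\D(S\cup T)+\theta_\D(S\cap T)\leq\theta_\D(S)+\theta_\D(T)$.
\end{Lemma}
\begin{proof}
Each box contributes ``$\star$'' or ``$)$'', so $\theta^c_\D(S)$ is $\#C$ minus the number of unmatched ``$)$''. That number is the largest excess of ``$)$'' over ``$($'' in a prefix of the word, possibly empty. The excess in the first $r$ rows is $\#(C\cap[r])-\#(S\cap[r])$. This proves (\ref{eqn:min}).

Let the minima for $S$ and $T$ be attained at $r$ and $r'$, where by symmetry $r\leq r'$. Then
\[h_r(S\cup T)+h_{r'}(S\cap T)\leq h_r(S)+h_{r'}(T),\]
since the difference counts the $j\in T\setminus S$ with $r<j\leq r'$. Now sum over the columns.
\end{proof}

\noindent\emph{Proof of Proposition~\ref{prop:polytope}:}
Since $\theta_\D([n]\setminus\{j\})\leq\#\D$, the conditions $\alpha_j\geq0$ in the definition of a Schubitope follow from the others. We may ignore them.

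(I): The word of the new column has no matched pair, so the column adds $\#(S\cap[k])$ to $\theta_\D(S)$.

(II): The difference $h_r(S)-h_{r-1}(S)$ is $1$ if row $r$ records ``$($'', is $-1$ if it records ``$)$'', and is $0$ otherwise. So the term $r=i$ can be dropped from (\ref{eqn:min}) unless rows $i,i+1$ record ``$)($''. This pattern never occurs for $\E$, where no column has a box in row $i$ without one in row $i+1$. For $\D$ it requires $S\cap\{i,i+1\}=\{i+1\}$. The terms with $r\neq i$ are unchanged when $s_i$ is applied to $C$ or to $S$. Hence $\theta_\E(s_iS)=\theta_\E(S)$, and
\begin{equation}
\label{eqn:compare}
\theta_\D(S)\leq\theta_\E(S),\ \text{ with equality if }S\cap\{i,i+1\}\neq\{i+1\}.
\end{equation}
This gives (II).

(III): We use the familiar uncrossing argument for submodular functions. Among the sets with $i\in T$ and $i+1\notin T$, choose $T$ minimizing $t=\theta_\E(T)-\alpha(T)$. Then $t\geq0$, and $t\in\Z$ if $\alpha\in\Z^n$. The point $\beta=\alpha+t(e_i-e_{i+1})$ lies in $\cS_\E$, and $\beta(T)=\theta_\E(T)=\theta_\D(T)$.

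By (\ref{eqn:compare}), $\beta(S)\leq\theta_\D(S)$ whenever $S\cap\{i,i+1\}\neq\{i+1\}$. For any remaining $S$, this applies to both $S\cup T$ and $S\cap T$. So by Lemma~\ref{lemma:min},
\begin{align*}
\beta(S)&=\beta(S\cup T)+\beta(S\cap T)-\beta(T)\\
&\leq\theta_\D(S\cup T)+\theta_\D(S\cap T)-\theta_\D(T)\leq\theta_\D(S).
\end{align*}
Thus $\beta\in\cS_\D$.\qed

\section{Schubert and key polynomials}
\label{sec:schubert}

Call a pair $(\D,g)$ {\bf constructible} if it arises from $(\emptyset,1)$ by a sequence of these moves:
\begin{itemize}
\item[(M1)] Add a column with boxes in rows $1,\ldots,k$, and replace $g$ by $\omega_kg$.
\item[(M2)] If row $i$ of $\D$ contains row $i+1$, replace $(\D,g)$ by $(s_i\D,\pi_ig)$.
\end{itemize}

\begin{Theorem}
\label{thm:constructible}
If $(\D,g)$ is constructible, then $\Newton(g)=\cS_\D$ and $\supp(g)=\cS_\D\cap\Z^n$.
\end{Theorem}
\begin{proof}
The claim holds for $(\emptyset,1)$, and (M1) preserves it by Proposition~\ref{prop:polytope}(I). Assume it for a constructible pair $(\D,g)$, and let $(\E,f)=(s_i\D,\pi_ig)$ be obtained by (M2). By Proposition~\ref{prop:positive}, $f\geq g\geq0$.

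By (\ref{eqn:string}), each exponent vector of $f$ lies on a segment $[\nu,s_i\nu]$ with $\nu\in\cS_\D$. So $\Newton(f)\subseteq\cS_\E$ by Proposition~\ref{prop:polytope}(II).

Conversely, let $\alpha\in\cS_\E$. Since $f$ and $\cS_\E$ are $s_i$-invariant, we may assume $\alpha_i\geq\alpha_{i+1}$. Take $\beta=\alpha+t(e_i-e_{i+1})\in\cS_\D$ as in Proposition~\ref{prop:polytope}(III). Then $\alpha\in[\beta,s_i\beta]$ and $\beta\in\Newton(g)\subseteq\Newton(f)$. Hence $\alpha\in\Newton(f)$, and so $\Newton(f)=\cS_\E$.

Now suppose also that $\alpha\in\Z^n$, and take $t\in\Z$, so that $\beta\in\supp(g)$. We show $[x^\alpha]f>0$.

\smallskip
\noindent{\sf Case 1} ($\alpha\in\cS_\D$): Here $[x^\alpha]f\geq[x^\alpha]g>0$.

\smallskip
\noindent{\sf Case 2} ($\alpha\notin\cS_\D$): Let $L=\alpha+\R(e_i-e_{i+1})$. By (\ref{eqn:string}), only the terms $x^\nu$ of $g$ with $\nu\in L$ can contribute to $[x^\alpha]f$. The interval $\cS_\D\cap L$ contains $\beta$ but not $\alpha$, so every such $\nu$ has $\nu_i>\alpha_i\geq\alpha_{i+1}>\nu_{i+1}$. Thus the first line of (\ref{eqn:string}) applies to all of them, and
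\[[x^\alpha]f=\sum_{\nu\in L\cap\supp(g)}[x^\nu]g\ \geq\ [x^\beta]g>0.\qedhere\]
\end{proof}

The next lemma is known \cite{Magyar,RS2}. We prove it so that nothing is left to a citation.

\begin{Lemma}
\label{lemma:build}
The pairs $(\D_\gamma,\kappa_\gamma)$ and $(\D_w,\Sch_w)$ are constructible.
\end{Lemma}
\begin{proof}
If $\gamma$ is a partition, build $(\D_\gamma,x^\gamma)$ column by column using (M1). If $\gamma_i<\gamma_{i+1}$, then (M2) takes $(\D_{s_i\gamma},\kappa_{s_i\gamma})$ to $(\D_\gamma,\kappa_\gamma)$. This handles key polynomials.

For $w\in S_n$ we induct on $n$, the case $n=1$ being trivial. Let $k=w^{-1}(1)$. Obtain $u\in S_{n-1}$ from $w$ by deleting the entry $1$ and lowering the other entries by one. Obtain $w^{(j)}$ from $w$ by moving the entry $1$ to position $j$.

We have $\Sch_{w^{(n)}}=\omega_{n-1}\Sch_u$. Indeed, this holds when $u$ is the longest permutation, and $\partial_1,\ldots,\partial_{n-2}$ commute with $\omega_{n-1}$. Also $\Sch_{w^{(j)}}=\partial_j\Sch_{w^{(j+1)}}$, and $\partial_j\,\omega_j=\omega_{j-1}\pi_j$ as operators. Since $w=w^{(k)}$,
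\[\Sch_w=\omega_{k-1}\,\pi_k\pi_{k+1}\cdots\pi_{n-1}\Sch_u.\]
On the other hand, row $k$ of $\D_w$ is empty, its first column occupies rows $1,\ldots,k-1$, and deleting this row and column leaves $\D_u$. So start from $(\D_u,\Sch_u)$, with an empty row $n$. Raise the empty row to position $k$ by (M2) with $i=n-1,\ldots,k$. Then add the first column by (M1). The result is $(\D_w,\Sch_w)$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}:} Apply Theorem~\ref{thm:constructible} to the pairs in Lemma~\ref{lemma:build}.\qed

\begin{Example}
For $w=1432$ the last nontrivial move applies $\pi_1$ to $g=x_1^2x_2+x_1^2x_3$, giving
\[\Sch_{1432}=x_1^2x_2+x_1x_2^2+x_1^2x_3+x_1x_2x_3+x_2^2x_3.\]
The points $(2,1,0)$ and $(2,0,1)$ fall under Case~1. The point $(1,1,1)$ falls under Case~2, with $\beta=(2,0,1)$. The other two come from $s_1$-invariance.\qed
\end{Example}

\section{Vertices and symmetric functions}
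\label{sec:consequences}

\subsection{Vertices for key polynomials}
Let $\lambda$ be the decreasing rearrangement of $\gamma$, and let $w(\gamma)$ be the shortest permutation with $w(\gamma)\lambda=\gamma$. For another rearrangement $\beta$ of $\lambda$, write $\beta\preceq\gamma$ if $w(\beta)\leq w(\gamma)$ in Bruhat order. One half of the next statement is \cite[Theorem~3.12]{MTY}. The other was conjectured there and proved by N.~J.~Y.~Fan--P.~L.~Guo \cite{FG}. Our deduction parallels \cite[Section~4]{BJK}.

\begin{Corollary}
\label{cor:vertices}
The vertices of $\Newton(\kappa_\gamma)$ are exactly the $\beta\preceq\gamma$.
\end{Corollary}
\begin{proof}
The proof of Theorem~\ref{thm:constructible} shows that (M2) replaces $\cS_\D$ by the convex hull of $\cS_\D\cup s_i\cS_\D$. A reduced word for $w(\gamma)$ leads from $\lambda$ to $\gamma$ by such moves, since by minimality it never swaps equal parts. So $\Newton(\kappa_\gamma)$ is the convex hull of the points $v\lambda$, where $v$ is the product of a subword, that is, $v\leq w(\gamma)$. As $w(v\lambda)\leq v$, these points are the $\beta\preceq\gamma$. They lie on a sphere, so each is a vertex.
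\end{proof}

\subsection{Schur and Stanley polynomials}
Let $\cP_\lambda$ be the convex hull of the rearrangements of a partition $\lambda\in\Z_{\geq0}^n$, and let $\leq_D$ denote dominance order. We use the standard identity $s_\lambda(x_1,\ldots,x_n)=\kappa_{(\lambda_n,\ldots,\lambda_1)}$; see \cite{RS1}. The following contains R.~Rado's theorem \cite{Rado} and \cite[Propositions~2.5 and~5.23]{MTY}.

\begin{Corollary}
\label{cor:schur}
$\cP_\lambda$ is the Schubitope of $\D_{(\lambda_n,\ldots,\lambda_1)}$. For a partition $\mu\in\Z_{\geq0}^n$ of size $|\lambda|$,
\[\mu\leq_D\lambda\iff\mu\in\cP_\lambda\iff[x^\mu]s_\lambda\neq0.\]
If $f=\sum_{\mu\leq_D\lambda}c_\mu s_\mu(x_1,\ldots,x_n)$ with $c_\lambda\neq0$, then $\Newton(f)=\cP_\lambda$. If also every $c_\mu\geq0$, then $f$ is SNP.
\end{Corollary}
\begin{proof}
By Corollary~\ref{cor:vertices} and symmetry, $\Newton(s_\lambda)=\cP_\lambda$. By (\ref{eqn:min}), a column occupying the bottom $m$ rows contributes $\min(m,\#S)$. So for this diagram $\theta(S)=\lambda_1+\cdots+\lambda_{\#S}$. Theorem~\ref{thm:main} now gives the first two claims. It follows that for $\mu<_D\lambda$ the support of $s_\mu$ lies in $\cP_\lambda$ and contains no rearrangement of $\lambda$. This gives the claims about $f$.
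\end{proof}

In \cite{MTY}, the theorems on the Stembridge, cycle index, Reutenauer and symmetric Macdonald polynomials are deduced from this statement and known expansions. Those deductions need no change. We also recover \cite[Theorem~5.8]{MTY}, without using a Schur expansion:

\begin{Corollary}
The Stanley symmetric function $F_w=\lim_{t\to\infty}\Sch_{1^t\times w}$ is SNP in any finite number of variables.
\end{Corollary}
\begin{proof}
For large $t$ we have $F_w(x_1,\ldots,x_m)=\Sch_{1^t\times w}(x_1,\ldots,x_m,0,0,\ldots)$. Setting variables to zero preserves SNP.
\end{proof}

\begin{Remark}
The resultant $\prod_{i\leq m,\,j\leq n}(x_i-y_j)$ is SNP as well \cite[Theorem~2.20]{MTY}. This is not an instance of Theorem~\ref{thm:main}, but the classical rounding argument for bipartite graphs proves it. The terms of the product correspond to $(0,1)$-matrices, with exponent vectors given by the row sums and by $m$ minus the column sums. The sign depends only on the $y$-degree, so nothing cancels. A lattice point of the Newton polytope comes from a matrix with entries in $[0,1]$ and integer row and column sums. No row or column has exactly one fractional entry, so the fractional entries, if any, contain a cycle. Alternately raise and lower the entries along this cycle, at equal rates, until one becomes an integer. Repeating this produces a $(0,1)$-matrix with the same sums.\qed
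\end{Remark}

\end{document}
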